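\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Th}{\mathit{Th}}

\begin{document}

\title{Weighted projective spaces and power maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Generalised cohomology theory, iterated Thom space,
localisation, power map, weighted projective space}

\begin{abstract}
Bahri, Franz and Ray proved that a weighted projective space is both a
limit and a colimit of its $p$-primary parts, and that the same is true
of its complex oriented cohomology algebras and homology coalgebras. We
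derive all six statements from one short observation on abelian groups.
It applies to the space because each torus orbit is an abelian group, and
to every homology and cohomology theory because power maps are invertible
on tori after localisation. We also give short proofs of their
description of divisive weighted projective spaces by iterated Thom
spaces, and of the resulting presentation of the cohomology algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Every weight vector $\chi$ factorises into $p$-primary vectors, and it is
natural to ask how far the weighted projective space $\bP(\chi)$ does the
same. The reassembly theorem of Bahri, Franz and Ray \cite{bfr} gives the
answer: $\bP(\chi)$ is both the pullback of its $p$-primary parts over
$\CP^n$ and their pushout under $\CP^n$. The theorem has geometric,
cohomological and homological forms
\cite[Theorems 4.9, 6.10 and 8.2]{bfr}. Our purpose is to prove all three
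by a single elementary argument, without using any result of \cite{bfr}.

The subject goes back to Kawasaki's computation of the integral cohomology
of $\bP(\chi)$ \cite{kaw}, and to Al Amrani's work on its $K$-theory and
line bundles \cite{ala:k}, \cite{ala:c}. Its homotopy type is determined
in \cite{bfnr}, and equivariant calculations for divisive weights appear
in \cite{hhrw}. The only earlier proof of reassembly that we know is the
original one. There the geometric form is obtained from finite group
actions, a count of isotropy, and induction on the number of primes. The
cohomological form has a separate proof, which passes through Thom spaces,
the integral cohomology of finite quotients, and a collapsing
Atiyah--Hirzebruch spectral sequence. It ends with a localisation argument
\cite[Propositions 6.4 and 6.6]{bfr}, of which our
Proposition~\ref{key} is an abstract version. Our contribution is to show
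that this last step also proves the geometric theorem, and that a
Mayer--Vietoris argument replaces all the steps before it.

The tool is the power map, whose use in the homology of toric varieties is
due to Totaro \cite{tot}; Weber \cite{web} combines it with
Mayer--Vietoris sequences. Power maps provide local self-equivalences of
$\bP(\chi)$ in \cite{bfnr}, by way of Kawasaki's theorem, and Shin
\cite[\S3]{shi} inverts them to reduce a Brauer group computation to
$p$-primary weights.

The material is arranged as follows.

Section~\ref{power} sets up the diagrams and proves Proposition~\ref{key}.
Section~\ref{geom} applies it to torus orbits, and obtains geometric
reassembly as Theorem~\ref{reass}.

Section~\ref{coho} applies it to cohomology. The outcome,
Theorem~\ref{coreass}, requires neither a complex orientation nor even,
torsion-free coefficients, all of which are assumed in \cite{bfr}. It
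therefore covers real $K$-theory and stable cohomotopy as well.

Section~\ref{thom} reproves the description of the parts themselves as
iterated Thom spaces, together with their cohomology algebras
\cite[Theorem 3.7, Corollary 3.8 and Theorem 5.8]{bfr}.
Section~\ref{homo} deals with homology. The representation of bordism
classes by Bott towers \cite[\S7]{bfr} is a separate matter, which we do
not treat.

Homology and cohomology theories are represented by spectra and are
reduced, so the unreduced groups of $X$ are $E_*(X_+)$ and $E^*(X_+)$. A
\emph{multiplicative} theory is represented by a homotopy commutative ring
spectrum, with coefficient ring $E_*$. We write $T<\bC^\times$ for the
unit circle. A homomorphism of abelian groups is a \emph{$p$-isomorphism}
if it becomes invertible on localising at $p$, that is, on tensoring with
$\bZ_{(p)}$. Recall that localisation is exact, and that an element is
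zero if it vanishes on localising at every prime.

\section{Power maps and $p$-primary parts}\label{power}

This section fixes the notation, which is close to that of \cite{bfr}, and
isolates the algebra behind reassembly.

A \emph{weight vector} is a sequence $\chi=(\chi_0,\dots,\chi_n)$ of
positive integers; no normalisation is imposed. Weight vectors are
multiplied coordinatewise, and a positive integer $r$ also stands for
$(r,\dots,r)$. The least common multiple of the $\chi_j$ is $l(\chi)$, and
$1/\chi$ denotes the weight vector with coordinates $l(\chi)/\chi_j$.

The space $\bP(\chi)$ is the quotient of $\bC^{n+1}\setminus\{0\}$ by the
action $t\cdot z=(t^{\chi_0}z_0,\dots,t^{\chi_n}z_n)$ of $\bC^\times$.
Equivalently, it is the quotient of the unit sphere by $T$, so it is
compact and Hausdorff. Note that $\bP(r\chi)=\bP(\chi)$. For any weight
vectors $\sigma$ and $\omega$ there is a surjective map
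\[
e(\sigma)\colon\bP(\omega)\longrightarrow\bP(\sigma\omega),\qquad
[z_0,\dots,z_n]\longmapsto[z_0^{\sigma_0},\dots,z_n^{\sigma_n}],
\]
and $e(\sigma)\circ e(\tau)=e(\sigma\tau)$. The self-map $e(r)$ is the
\emph{$r$th power map}. In particular, $e(1/\sigma)$ maps
$\bP(\sigma\omega)$ back to $\bP(\omega)$, and both composites are power
maps:
\begin{equation}\label{both}
e(1/\sigma)\circ e(\sigma)=e(l(\sigma))\quad\text{and}\quad
e(\sigma)\circ e(1/\sigma)=e(l(\sigma)).
\end{equation}

Now fix $\chi$, and a non-empty list of distinct primes $p_1,\dots,p_m$
that includes every prime factor of $l(\chi)$. For each $i$, write
$\chi=\pi_i\alpha_i$, where the coordinates of the vector $\pi_i$ are
powers of $p_i$ and those of $\alpha_i$ are prime to $p_i$. The space
$\bP(\pi_i)$ is the \emph{$p_i$-primary part} of $\bP(\chi)$, and there
are maps
\begin{gather}
\bP(\chi)\xrightarrow{\;e(1/\alpha_i)\;}\bP(\pi_i)
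\xrightarrow{\;e(1/\pi_i)\;}\CP^n,\label{ext}\\
\CP^n\xrightarrow{\;e(\pi_i)\;}\bP(\pi_i)
\xrightarrow{\;e(\alpha_i)\;}\bP(\chi).\label{ins}
\end{gather}
Since $l(\chi)=l(\pi_i)l(\alpha_i)$, the composites are $e(1/\chi)$ and
$e(\chi)$ for every $i$. We call $e(1/\alpha_i)$ and $e(\alpha_i)$ the
\emph{extraction} and \emph{insertion maps}. In \cite{bfr}, where $\pi_i$
is written ${}_{p_i}\chi$, they appear as $e({}_{p_i}\chi/\chi)$ and
$e(\chi/{}_{p_i}\chi)$.

A \emph{star} is a diagram of $m$ arrows, its \emph{arms}, with a common
target or a common source. The \emph{extraction star} has arms
$e(1/\pi_i)\colon\bP(\pi_i)\to\CP^n$, and the \emph{insertion star} has
arms $e(\pi_i)\colon\CP^n\to\bP(\pi_i)$. These are the two diagrams of
\cite[Theorem 4.9]{bfr}.

\begin{defn}
Let $F$ be a covariant or contravariant functor from the category of
spaces $\bP(\omega)$ and maps $e(\sigma)$ to abelian groups. Then $F$ is
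\emph{admissible} if $F(e(r))$ is a $p$-isomorphism whenever the prime $p$
does not divide the integer $r$.
\end{defn}

\begin{prop}\label{key}
Let $F$ be admissible and covariant. Then the extraction maps identify
$F(\bP(\chi))$ with the limit of $F$ on the extraction star, and the
insertion maps identify it with the colimit of $F$ on the insertion star.
If $F$ is admissible and contravariant, the same holds with limit and
colimit exchanged.
\end{prop}

\begin{proof}
Localisation is exact, so it preserves finite limits and colimits, and it
suffices to argue after localising at an arbitrary prime $p$. By
\eqref{both}, $F(e(\sigma))$ and $F(e(1/\sigma))$ are then invertible
whenever $p\nmid l(\sigma)$.

Choose $i$ so that $p_j\neq p$ for all $j\neq i$. In either star, every
arm except possibly the $i$th has become invertible, so the limit or
colimit is the $i$th outer term $F(\bP(\pi_i))\otimes\bZ_{(p)}$. The
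comparison with $F(\bP(\chi))\otimes\bZ_{(p)}$ is induced by
$e(1/\alpha_i)$ or $e(\alpha_i)$, and is invertible because
$p\nmid l(\alpha_i)$.
\end{proof}

\section{Geometric reassembly}\label{geom}

Proposition~\ref{key} applies to the points of $\bP(\chi)$, once they have
been sorted by their non-zero coordinates.

For non-empty $I\subseteq\{0,\dots,n\}$, consider the torus orbit
\[
O_I(\omega)\;=\;\{[z]\in\bP(\omega):z_j\neq0\iff j\in I\}
\;=\;(\bC^\times)^I\big/\{(t^{\omega_j})_{j\in I}:t\in\bC^\times\}.
\]
These sets partition $\bP(\omega)$. Each is an abelian group under
coordinatewise multiplication, and $e(\sigma)$ restricts to an epimorphism
$O_I(\omega)\to O_I(\sigma\omega)$. In additive notation $e(r)$ is
multiplication by $r$, so \emph{the functor $O_I$ is admissible}.

\begin{thm}\label{reass}
For every weight vector $\chi$, the extraction maps define a homeomorphism
from $\bP(\chi)$ to the limit of the extraction star, and the insertion
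maps define a homeomorphism from the colimit of the insertion star to
$\bP(\chi)$.
\end{thm}

\begin{proof}
Both comparison maps are continuous, with compact source and Hausdorff
target, so it is enough to show that they are bijective. All the maps in
\eqref{ext} and \eqref{ins} preserve $I$, so this may be checked for one
$I$ at a time.

Proposition~\ref{key}, with $F=O_I$, gives the required bijections when
the limit and colimit are formed in abelian groups. They are the same when
formed in sets. For limits this is always so. For the colimit, the arms
are epimorphisms $G\to G/K_i$, and the answer in either category is
$G/(K_1+\dots+K_m)$.
\end{proof}

\begin{exa}
The group structure also provides a formula for the inverse of the first
homeomorphism. Choose integers $c_i$ with $\sum_ic_i\,l(\alpha_i)=1$. If
$y_1,\dots,y_m$ are the extractions of $z\in O_I(\chi)$, then \eqref{both}
gives $z=\prod_i(e(\alpha_i)y_i)^{c_i}$. For $\chi=(3,4,5)$, use
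$-15-20+3\cdot12=1$. Points $u\in\bP(1,4,1)$, $v\in\bP(3,1,1)$ and
$w\in\bP(1,1,5)$ with a common image in $\CP^2$ then reassemble to
\[
\Big[\,\frac{w_0^9}{u_0^3v_0},\;\frac{w_1^{12}}{u_1v_1^4},\;
\frac{w_2^3}{u_2^5v_2^5}\,\Big]\;\in\;\bP(3,4,5),
\]
where $0/0$ is read as $0$.
\end{exa}

\section{Cohomological reassembly}\label{coho}

To obtain the cohomological statement it is only necessary to check
admissibility once more, and this too comes down to the orbits $O_I$.

\begin{lem}\label{adm}
For every spectrum $E$ and integer $k$, the functors $X\mapsto E^k(X_+)$
and $X\mapsto E_k(X_+)$ are admissible.
\end{lem}

\begin{proof}
Fix $p\nmid r$, and call a self-map \emph{good} if it induces
$p$-isomorphisms in unreduced $E$-homology and $E$-cohomology.

For a finite complex $Y$, the self-map $(y,t)\mapsto(y,t^r)$ of
$Y\times T$ fixes $Y\times1$. On the quotient $Y_+\wedge S^1$ it has
degree $r$ in the suspension coordinate, and so induces multiplication by
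$r$. It is therefore good, by the five lemma. Composing $d$ such maps
shows that the $r$th power map is good on $T^d$, and hence on
$(\bC^\times)^d$. Now $O_I(\omega)\cong(\bC^\times)^{|I|-1}$ as
topological groups, because $(\omega_j)_{j\in I}$ is a multiple of a
member of some basis of $\bZ^I$. So $e(r)$ is good on $O_I(\omega)$.

The open sets $U_j=\{z_j\neq0\}$ cover $\bP(\omega)$ and are preserved by
$e(r)$. The intersection $\bigcap_{j\in I}U_j$ deformation retracts onto
$O_I(\omega)$, by scaling the other coordinates to zero. Thus $e(r)$ is
good on every such intersection. The Mayer--Vietoris sequence and the five
lemma show, by induction on the number of open sets, that it is good on
their union.
\end{proof}

\begin{thm}\label{coreass}
For every $\chi$ and every cohomology theory $E^*(-)$, the homomorphisms
$e(1/\alpha_i)^*$ identify $E^*(\bP(\chi)_+)$ with the colimit of the star
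\[
e(1/\pi_i)^*\colon E^*(\CP^n_+)\longrightarrow E^*(\bP(\pi_i)_+),
\qquad 1\leq i\leq m,
\]
and the homomorphisms $e(\alpha_i)^*$ identify it with the limit of the
star
\[
e(\pi_i)^*\colon E^*(\bP(\pi_i)_+)\longrightarrow E^*(\CP^n_+),
\qquad 1\leq i\leq m.
\]
This holds in graded abelian groups, and in graded $E_*$-algebras if $E$
is multiplicative.
\end{thm}

\begin{proof}
The additive statements are Proposition~\ref{key} and Lemma~\ref{adm}, and
limits of algebras are computed additively. For the colimit, take
compatible algebra maps $f_i\colon E^*(\bP(\pi_i)_+)\to B$. They induce a
unique additive map $f\colon E^*(\bP(\chi)_+)\to B$. Localise at $p$, and
choose $i$ as in the proof of Proposition~\ref{key}. Then
$f=f_i\circ(e(1/\alpha_i)^*)^{-1}$, which is an algebra map. The
identities that define an algebra map therefore hold for $f$ at every
prime, so they hold in $B$.
\end{proof}

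In particular, for multiplicative $E$ the algebra $E^*(\bP(\chi)_+)$ is
the tensor product of the $E^*(\bP(\pi_i)_+)$ over $E^*(\CP^n_+)$, since
that is the colimit in graded commutative algebras.

\section{Iterated Thom spaces}\label{thom}

Nothing has so far been needed about the structure of the parts
$\bP(\pi_i)$, to which we now turn. A weight vector is \emph{divisive} if
each coordinate divides the next; every $\pi_i$ becomes divisive on
reordering.

In this section $E$ is multiplicative, with complex orientation
$x=c_1^E(\zeta)$, where $\zeta$ is the dual Hopf bundle. The $r$-series is
defined by $[r](x)=c_1^E(\zeta^r)$, so $e(r)^*x=[r](x)$ on $\CP^n$. We use
the Thom isomorphism theorem \cite[Chapter V]{rud} in the following form.
A complex line bundle $\theta$ over $X$ has a natural Thom class
$t\in E^2(\Th(\theta))$, the map $a\mapsto at$ is an isomorphism
$E^*(X_+)\to E^{*+2}(\Th(\theta))$, and
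\begin{equation}\label{square}
(at)(bt)\;=\;\big(ab\,c_1^E(\theta)\big)\,t.
\end{equation}
Likewise, $E_{*+2}(\Th(\theta))\cong E_*(X_+)$ as $E_*$-modules.

Write $\chi'=(\chi_0,\dots,\chi_{n-1})$, $\psi=e(1/\chi)$ and
$\psi'=e(1/\chi')$. The next result is derived in \cite{bfr} from an
observation of Al Amrani \cite[I.1(c)]{ala:c} and Kawasaki's cofibre
sequence. Here we simply project from a point.

\begin{prop}\label{one}
Suppose that $n\geq1$ and $\chi_n=q\,l(\chi')$ for an integer $q$. Then
$\bP(\chi)$ is the Thom space of a complex line bundle $\theta$ over
$\bP(\chi')$, with Thom class $\psi^*x$ and
$c_1^E(\theta)=[q](\psi'^*x)$.
\end{prop}

\begin{proof}
Delete the point $[0,\dots,0,1]$, and project to $\bP(\chi')$ by
forgetting $z_n$. Over the set $z_j\neq0$, the invariant function
$u_j=z_n/z_j^{\chi_n/\chi_j}$ trivialises the projection, with inverse
$([z'],u)\mapsto[z',uz_j^{\chi_n/\chi_j}]$. The transitions are linear, so
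we obtain a line bundle $\theta$. The compact Hausdorff space $\bP(\chi)$
is the one-point compactification of its total space, which is
$\Th(\theta)$ because the base is compact.

For $\chi=1$ this is the usual identification of $\CP^n$ with the Thom
space of $\zeta$ over $\CP^{n-1}$, whose Thom class is $x$. In general,
$\psi$ raises $z_j$ to the power $\chi_n/\chi_j$, and so preserves each
$u_j$. It is therefore induced by a bundle map $\theta\to\zeta$ that
covers $e(q)\circ\psi'$, and both formulae follow by naturality.
\end{proof}

For divisive $\chi$, put $q_j=\chi_j/\chi_{j-1}$. Take variables
$w_1,\dots,w_n$ of cohomological dimension $2$, set $w_0=0$, and form the
quotient of graded power series
\[
B_n=E_*[[w_1,\dots,w_n]]/J_n,\qquad
J_n=\big((w_j-[q_j](w_{j-1}))\,w_j\cdots w_n:1\leq j\leq n\big).
\]
Let $A_n\subseteq B_n$ be the $E_*$-span of
$1,\,w_n,\,w_{n-1}w_n,\,\dots,\,w_1\cdots w_n$. This makes precise the
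notation $E_*[w_n,w_{n-1}w_n,\dots,w_1\cdots w_n]/J^E$ of \cite{bfr}.

\begin{thm}\label{divisive}
If $\chi$ is divisive, then $\bP(\chi)$ is an $n$-fold iterated Thom space
of complex line bundles over a point. Moreover, $A_n$ is a subalgebra of
$B_n$, is free as an $E_*$-module on the listed monomials, and is
isomorphic as an algebra to $E^*(\bP(\chi)_+)$, with $w_n$ corresponding
to $\psi^*x$.
\end{thm}

\begin{proof}
The first claim follows by iterating Proposition~\ref{one}. The others are
trivial for $n=0$; assume them for $\chi'$. Then $w_{n-1}$ is nilpotent in
$A_{n-1}$, as $\psi'^*x$ is, so $c=[q_n](w_{n-1})$ lies in $A_{n-1}$ and
corresponds to $c_1^E(\theta)$.

We have $J_n=w_n\cdot(J_{n-1},\,w_n-c)$, and $w_n$ is not a zero divisor
in the power series ring. So $a\mapsto aw_n$ is a bijection
$B_{n-1}\to w_nB_n$. Hence $A_n=E_*\oplus A_{n-1}w_n$, where the second
summand is a copy of $A_{n-1}$ with product $(aw_n)(bw_n)=(abc)w_n$. By
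Proposition~\ref{one} and \eqref{square}, this is exactly the algebra
$E^*(\bP(\chi)_+)=E_*\oplus E^*(\bP(\chi')_+)\,t$.
\end{proof}

For arbitrary $\chi$, let $\pi_i^*$ be the non-decreasing rearrangement of
$\pi_i$. As in \cite{bfnr}, the product $\chi^*=\pi_1^*\cdots\pi_m^*$ is
divisive.

\begin{cor}\label{free}
For every $\chi$ there is an algebra isomorphism
$E^*(\bP(\chi)_+)\cong E^*(\bP(\chi^*)_+)$ that identifies $e(\chi)^*$
with $e(\chi^*)^*$. The $E_*$-modules $E^*(\bP(\chi)_+)$ and
$E_*(\bP(\chi)_+)$ are free, on generators of dimensions $0,2,\dots,2n$.
If $E_*$ is torsion-free, then $e(\chi)^*$ embeds $E^*(\bP(\chi)_+)$ in
$E^*(\CP^n_+)$ as the intersection of the images of the $e(\pi_i)^*$.
\end{cor}

\begin{proof}
A permutation of coordinates gives a homeomorphism
$\bP(\pi_i)\to\bP(\pi_i^*)$. It carries $e(\pi_i)$ to $e(\pi_i^*)$ up to
homotopy, because the same permutation of $\CP^n$ lies in the connected
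group $U(n+1)$. So the insertion stars of $\chi$ and $\chi^*$ induce
isomorphic diagrams in cohomology and in homology, with the identity at
the centre. Theorem~\ref{coreass} gives the first claim, and
Proposition~\ref{key} and Lemma~\ref{adm} give
$E_*(\bP(\chi)_+)\cong E_*(\bP(\chi^*)_+)$. Freeness now follows from the
Thom isomorphisms for $\chi^*$.

Each $e(\sigma)^*$ is a $p$-isomorphism for $p\nmid l(\sigma)$, so its
kernel is torsion. If $E_*$ is torsion-free, then $e(\chi)^*$ and the
$e(\pi_i)^*$ are therefore injective, and the limit in
Theorem~\ref{coreass} is an intersection.
\end{proof}

\begin{exa}
For divisive $\chi$, the map $e(\chi)\colon\Th(\zeta)\to\Th(\theta)$
preserves fibres and covers $e(\chi')$, and
$\psi\circ e(\chi)=e(\chi_n)$. Hence
$e(\chi)^*(aw_n)=e(\chi')^*(a)\,[\chi_n](x)$, and by induction
\[
e(\chi)^*(w_j\cdots w_n)\;=\;[\chi_j](x)\cdots[\chi_n](x).
\]
For arbitrary $\chi$, the image of $e(\chi)^*$ is therefore spanned by $1$
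and the products $[\chi^*_j](x)\cdots[\chi^*_n](x)$ for $1\leq j\leq n$.
In integral cohomology $[r](x)=rx$, and this is Kawasaki's theorem
\cite{kaw}. For $\chi=(3,4,5)$ we have $\chi^*=(1,1,60)$, and the image is
spanned by $1$, $[60](x)$ and $60x^2$.
\end{exa}

\section{Homological reassembly}\label{homo}

The last form of reassembly needs no dualisation, because
Proposition~\ref{key} allows either variance. Corollary~\ref{free} enters
only to give the statement its meaning: for complex oriented $E$ the
modules $E_*(\bP(\omega)_+)$ are free, so the diagonal and the K\"unneth
isomorphism make them into $E_*$-coalgebras, naturally in the maps
$e(\sigma)$.

\begin{thm}\label{horeass}
For every $\chi$ and every homology theory $E_*(-)$, the homomorphisms
$e(1/\alpha_i)_*$ identify $E_*(\bP(\chi)_+)$ with the limit of the star
\[
e(1/\pi_i)_*\colon E_*(\bP(\pi_i)_+)\longrightarrow E_*(\CP^n_+),
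\qquad 1\leq i\leq m,
\]
and the homomorphisms $e(\alpha_i)_*$ identify it with the colimit of the
star
\[
e(\pi_i)_*\colon E_*(\CP^n_+)\longrightarrow E_*(\bP(\pi_i)_+),
\qquad 1\leq i\leq m.
\]
This holds in graded abelian groups, and in graded $E_*$-coalgebras if $E$
is complex oriented.
\end{thm}

\begin{proof}
The additive statements are Proposition~\ref{key} and Lemma~\ref{adm}. A
compatible family of coalgebra maps $f_i$, into or out of the
$E_*(\bP(\pi_i)_+)$, therefore induces a unique additive map $f$, into or
out of $E_*(\bP(\chi)_+)$. Localise at $p$, and choose $i$ as in the proof
of Proposition~\ref{key}. Then $f$ equals
$(e(1/\alpha_i)_*)^{-1}\circ f_i$ or $f_i\circ(e(\alpha_i)_*)^{-1}$, each
of which is a coalgebra map. Localisation commutes with tensor products,
so $f$ respects scalars, counits and coproducts at every prime. It is
therefore a coalgebra map.
\end{proof}

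\end{document}
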